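\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\tilo}{\widetilde{O}}
\DeclareMathOperator{\tr}{tr}

\title{Listing $6$-Cycles with One Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of listing the $t$ cycles of length $6$ in an undirected graph with $m$ edges. Vassilevska Williams and Westover [ITCS 2025] solved it in $\tilo(m^{1.6}+t)$ time, by means of a supersaturation theorem and $576$ linear programs. Nakos, Ngo and Panayi [2026] removed the computer search, starting from a supersaturation theorem of Jiang and Yepremyan.

We give a short proof that uses only the Cauchy--Schwarz inequality and the spectral theorem. The cost of the algorithm is at most a quadratic form in the squared adjacency matrix, and the largest eigenvalue is bounded by counting closed walks of length $6$. The algorithm is deterministic and its running time has no logarithmic factors. With one more page of analysis, we show that the same algorithm in fact runs in $O(m^{1.5}+t)$ time, which matches the best known bound for detecting a $6$-cycle.
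\end{abstract}

\section{Introduction}

In the $C_{2k}$ listing problem we are given an undirected graph $G$ with $n$ vertices and $m$ edges, and must output all of its cycles of length $2k$, where $k$ is a constant. Their number $t$ is not known in advance. The goal is to spend the time needed to detect one cycle, plus $O(t)$.

Even cycles are special because no dense graph avoids them: a $C_{2k}$-free graph has $O(n^{1+1/k})$ edges~\cite{BS74}. Yuster and Zwick~\cite{YZ97} detect a $C_{2k}$ in $O(n^2)$ time, and Dahlgaard, Knudsen and St\"ockel~\cite{DKS17} do so in $O(m^{2k/(k+1)})$ time. For $6$-cycles the latter bound is $O(m^{1.5})$. They also show that no combinatorial algorithm has a smaller exponent, assuming the Boolean Matrix Multiplication hypothesis.

For listing, the method of Alon, Yuster and Zwick~\cite{AYZ97} takes $\tilo(m^{2-1/k}+t)$ time. The detection bounds have been matched by $\tilo(m^{4/3}+t)$ for $4$-cycles~\cite{JX23,AKLS23} and by $\tilo(n^2+t)$ for $6$-cycles~\cite{JVZ24}. For $6$-cycles in sparse graphs, Vassilevska Williams and Westover~\cite{VW25} obtained $\tilo(m^{1.6}+t)$, and two proofs of their theorem are known to us.

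The original proof splits the graph into nearly regular layers, proves a \defn{supersaturation} theorem (a lower bound on the number of $6$-cycles in a sufficiently dense bipartite graph), and combines the two by solving $576$ linear programs. The second proof, by Nakos, Ngo and Panayi~\cite{NNP26}, needs no computer, gives $O((m^{1.6}+t)\log m)$, and extends to all even lengths. It derives an unbalanced supersaturation theorem from a theorem of Jiang and Yepremyan~\cite{JY20}. This bounds the $\Phi$-norm of the adjacency matrix, a norm introduced in~\cite{DKS17}, which in turn bounds the number of walks that the algorithm explores. Both algorithms use color coding.

\subsection{Our contributions}

Our main contribution is a short, self-contained proof of the theorem of~\cite{VW25}, in a slightly stronger form.

\begin{theorem}\label{thm:main}
The $6$-cycles of an $m$-edge graph can be listed deterministically in $O(m^{1.6}+t)$ time.
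\end{theorem}

Here is the plan of the proof. As in~\cite{DKS17,VW25}, we search for each cycle from its vertex of highest degree. The main cost is then a sum of terms $d(w)$ over pairs $v,w$ that have a common neighbor and whose degrees satisfy $d(w)\le d(v)$. Vertices $v$ of degree above $\Delta$ contribute $O(m^2/\Delta)$. For the others we use
\[ d(w)\le\sqrt{d(v)}\,\sqrt{d(w)}. \]
This turns the sum into a quadratic form, evaluated at a vector of squared length at most $2m$. So the sum is at most $2m\lambda^2$, where $\lambda$ is the spectral radius of the low-degree part of the graph. Counting closed walks gives $\lambda^6=O(t+\Delta^2m)$, and the choice $\Delta=m^{0.4}$ finishes the proof.

The simplification comes from the displayed inequality, which lets the ordinary spectral radius replace the layers of~\cite{VW25} and the $\Phi$-norm of~\cite{DKS17,NNP26}. Since the spectral radius is controlled by a trace, we need no supersaturation theorem and no bucketing of degrees. The closed-walk estimate itself is a special case of a lemma of Janzer~\cite[Section~2]{Jan23}. For length $6$ it has a direct proof of a few lines, which we include.

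Applying the same idea to a weighted matrix yields the exponent of the detection problem. This bound was left open in~\cite{VW25,NNP26}, and to our knowledge it is new.

\begin{theorem}\label{thm:sharp}
The algorithm of Theorem~\ref{thm:main} runs in $O(m^{1.5}+t)$ time.
\end{theorem}

In~\cite{VW25}, a bound of $\tilo(m^{1.5}+t)$ is derived from the Unbalanced Supersaturation Conjecture of Jin and Zhou. Our proof does not go through that conjecture, which turns out to be false for $6$-cycles.

\subsection{Open Questions}

Unlike~\cite{NNP26}, we treat only $6$-cycles. Can $2k$-cycles be listed in $\tilo(m^{2k/(k+1)}+t)$ time for $k\ge4$? Can $6$-cycles be enumerated with constant delay after $O(m^{1.5})$ preprocessing?

\subsection{Paper Outline}

Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:simple} analyzes it. These two sections are the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, and Appendix~\ref{app:conj} gives the counterexample to the conjecture.

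\subsection{Notations}

The graph $G$ is simple, has no isolated vertices, and is given by adjacency lists on a word RAM. A \defn{hexagon} is a $6$-cycle, not necessarily induced. We write $N(v)$ for the neighborhood of $v$ and $d(v)$ for its degree. Degrees are always taken in $G$, even when we work in a subgraph. The norm $\|\cdot\|$ is Euclidean.

Sort the vertices by degree in linear time, breaking ties arbitrarily, so that $v\succ w$ implies $d(v)\ge d(w)$. For $v\succ w$ let
\[ Y(v,w)=\{y\in N(v)\cap N(w) : y\prec v\}. \]
By analogy with the capped walks of~\cite{DKS17}, we call $(v,w)$ a \defn{capped pair} if $v\succ w$ and $Y(v,w)\ne\emptyset$. The quantity that governs the running time is
\[ Q=\sum_{(v,w)\text{ capped}} d(w). \]

\section{A Deterministic Listing Algorithm}\label{sec:alg}

In this section we reduce the listing problem to bounding $Q$. The search order is that of~\cite{DKS17}, and the cost of Step~1 below is the classical estimate of Chiba and Nishizeki~\cite{CN85}. Step~3 follows~\cite{JVZ24} in singling out vertices of a path that have no replacement.

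\begin{lemma}\label{lem:alg}
There is a deterministic algorithm that outputs each hexagon of $G$ exactly once and runs in $O(m^{1.5}+Q+t)$ time.
\end{lemma}

\begin{proof}
For each vertex $v$ in turn, we list the hexagons $(v,y,w,z,w',y')$ whose largest vertex is $v$. All lists below are kept in arrays indexed by vertices, and after use we clear only the cells that were touched.

\medskip\noindent\textbf{Step 1: from $v$ to $w$.}
Build the nonempty lists $Y(v,w)$ by scanning $N(y)$ for each neighbor $y\prec v$ of $v$. Over all $v$, the list $N(y)$ is scanned $r$ times, where $r$ is the number of neighbors of $y$ that are larger than $y$. We have $r\le d(y)$ and $r\,d(y)\le 2m$, so $r\le\sqrt{2m}$. The total time is therefore $O(m^{1.5})$.

\medskip\noindent\textbf{Step 2: from $w$ to $z$.}
For each capped pair $(v,w)$, scan $N(w)$, and append $w$ to a list $L(z)$ for each neighbor $z\prec v$ such that $Y(v,w)\ne\{z\}$. Over all $v$, the time spent and the total length of these lists are $O(Q)$.

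\medskip\noindent\textbf{Step 3: closing the cycle.}
Fix $z$ with $L(z)\neq\emptyset$. For $w\in L(z)$, let $Y_w$ denote the nonempty set $Y(v,w)\setminus\{z\}$. We never copy this set, but simply skip $z$ when reading the list. A hexagon with largest vertex $v$ and with $z$ opposite to $v$ is the same thing as an unordered pair of distinct vertices $w,w'\in L(z)$ together with a choice of
\begin{equation}\label{eq:choice}
y\in Y_w\setminus\{w'\},\qquad y'\in Y_{w'}\setminus\{w\},\qquad y\ne y'.
\end{equation}
Partition $L(z)$ into groups, putting two vertices together exactly when their sets $Y_w$ are the same singleton. Bucketing does this in $O(|L(z)|)$ time. Two vertices in the same group give no hexagon. For each pair $w,w'$ from different groups, check that the two sets in~\eqref{eq:choice} are nonempty, and if so, try all choices of $y$ and $y'$.

If the two sets have sizes $a\ge b\ge1$, then at most $b$ of the $ab$ choices have $y=y'$. So either $ab=1$ or at least half of the choices succeed. Each pair thus costs $O(1)$, plus $O(1)$ per hexagon that it produces.

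A pair produces nothing only if one of the two sets is empty or both are the same singleton. As $w$ and $w'$ lie in different groups, this forces $w'\in Y_w$ and $|Y_w|\le2$, or the same with $w$ and $w'$ exchanged. There are at most $2|L(z)|$ such pairs. Summed over $v$ and $z$, Step~3 takes $O(Q+t)$ time.
\end{proof}

\section{A Simpler Analysis of the Running Time}\label{sec:simple}

We now show that $Q=O(m^{1.6}+t)$. We begin with the eigenvalue bound, which is the special case of Janzer's lemma~\cite{Jan23} mentioned above.

\begin{lemma}\label{lem:trace}
Let $A$ be the adjacency matrix of a subgraph of $G$ with maximum degree at most $\Delta$. Then every eigenvalue $\lambda$ of $A$ satisfies $\lambda^6\le 24t+162\Delta^2m$.
\end{lemma}

\begin{proof}
The trace of $A^6$ counts closed walks $(x_0,\dots,x_5)$, with indices modulo $6$. At most $12t$ of them have six distinct vertices. Every other one has $x_i=x_{i+2}$ for one of six values of $i$, or $x_i=x_{i+3}$ for one of three values of $i$. Hence
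\[ \tr A^6\le 12t+6\sum_x (A^2)_{xx}(A^4)_{xx}+3\sum_x \big((A^3)_{xx}\big)^2. \]
Cauchy--Schwarz, applied to the $x$-th columns of $A$ and $A^2$, gives $((A^3)_{xx})^2\le (A^2)_{xx}(A^4)_{xx}$. Also $(A^2)_{xx}\le\Delta$. Therefore
\[ \tr A^6\le 12t+9\Delta\tr A^4 . \]
Every real $\lambda$ satisfies $9\Delta\lambda^4\le\frac12(\lambda^6+81\Delta^2\lambda^2)$. Summing over the eigenvalues and using $\tr A^2\le 2m$, we get $9\Delta\tr A^4\le\frac12\tr A^6+81\Delta^2m$. So $\tr A^6\le 24t+162\Delta^2m$, and each $\lambda^6$ is at most this trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:alg} it suffices to bound $Q$. Let $\Delta=m^{0.4}$. At most $2m/\Delta$ vertices $v$ have $d(v)>\Delta$, and each contributes at most $\sum_w d(w)=2m$ to $Q$. Together they contribute at most $4m^{1.6}$.

Let $A$ be the adjacency matrix of the subgraph induced by the remaining vertices, and let $\lambda$ be its spectral radius. Define a vector $s$ on these vertices by $s_v=\sqrt{d(v)}$, so that $\|s\|^2\le2m$. If $(v,w)$ is capped and $d(v)\le\Delta$, then $w$ and all of $Y(v,w)$ lie in the subgraph. Hence $(A^2)_{vw}\ge1$, and moreover $d(w)\le s_vs_w$. These pairs therefore contribute at most
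\[ \sum_{v,w}s_v(A^2)_{vw}s_w=\|As\|^2\le 2m\lambda^2=O\big(m\,(t+m^{1.8})^{1/3}\big)=O\big(mt^{1/3}+m^{1.6}\big), \]
by Lemma~\ref{lem:trace}. Finally, $mt^{1/3}=(m^{1.5})^{2/3}\,t^{1/3}\le m^{1.5}+t$.
\end{proof}

\section{Matching the Detection Bound}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp} by showing that $Q=O(m^{1.5}+t)$. The argument does not use Section~\ref{sec:simple}. There we counted a capped pair once for every common neighbor, whereas now we count it only once. We first bound the number of $3$-walks between the ends of an edge. Let $h(y,w)$ be the number of hexagons of $G$ in which $y$ and $w$ are opposite.

\begin{lemma}\label{lem:chord}
Let $A$ be the adjacency matrix of a bipartite subgraph of $G$, and let $yw$ be an edge of that subgraph. Then
\[ (A^3)_{yw}\le 5\max(d(y),d(w))+h(y,w)/d(y). \]
\end{lemma}

\begin{proof}
Put $D=d(y)+d(w)$ and $h=h(y,w)$, and consider the walks $(y,w',z,w)$ in the subgraph. At most $d(w)$ of them have a prescribed $w'$, and at most $d(y)$ have a prescribed $z$. So at most $D$ of them have $w'=w$ or $z=y$. The others, say $p$ in number, are paths.

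Since the subgraph is bipartite, two of these paths share an inner vertex only if they have the same $w'$ or the same $z$. Each path is thus internally disjoint from at least $p-D$ others, and each disjoint pair is a hexagon counted by $h$. Hence $p(p-D)\le2h$, which gives $p\le D+\sqrt{2h}$. We conclude that
\[ (A^3)_{yw}\le 2D+\sqrt{2h}\le 2D+d(y)/2+h/d(y). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For each capped pair $(v,w)$ fix a \defn{witness} $y_{vw}=y_{wv}\in Y(v,w)$. Note that $d(y_{vw})\le\max(d(v),d(w))$. A random cut of $G$ contains both edges of the path $(v,y_{vw},w)$ with probability $1/4$. So there is a spanning bipartite subgraph $H$ such that the capped pairs whose path lies in $H$ contribute at least $Q/4$ to $Q$. Call the two vertices of such a pair \defn{linked}. This relation is symmetric, and summing over ordered pairs we have
\[ R:=\sum_{(v,w)\text{ linked}}\min(d(v),d(w))\ \ge\ Q/2 . \]

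\medskip\noindent\textbf{Passing to an eigenvalue.}
Let $A$ be the adjacency matrix of $H$. Define a symmetric matrix $M$ by
\[ M_{vw}=\sqrt{\frac{\min(d(v),d(w))}{\max(d(v),d(w))}}\quad\text{if $v,w$ are linked},\qquad M_{vw}=0\quad\text{otherwise}. \]
Let $\mu\ge0$ be its largest eigenvalue. With $s_v=\sqrt{d(v)}$ we have $R=s^{\mathsf T}Ms\le2m\mu$. Since $M$ is nonnegative, $\mu$ has a nonnegative unit eigenvector $x$. Since $M\le A^2$ entrywise, $\mu=x^{\mathsf T}Mx\le\|Ax\|^2$. Consequently
\begin{equation}\label{eq:frob}
\Big(\frac{R}{2m}\Big)^3\le\mu^3\le\mu^2\|Ax\|^2=\|AMx\|^2\le\sum_{v,z}\big((AM)_{zv}\big)^2 .
\end{equation}

\medskip\noindent\textbf{Grouping by witness.}
Fix $v$ and $z$. Let $W_y$ be the set of $H$-neighbors $w$ of $z$ that are linked to $v$ with witness $y$, and let $g_y=\sum_{w\in W_y}M_{vw}$. Then $(AM)_{zv}=g_z+\sum_{y\ne z}g_y$. By $(a+b)^2\le2a^2+2b^2$,
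\begin{equation}\label{eq:split}
\big((AM)_{zv}\big)^2\le 2\sum_{\substack{y\ne y'\\ y,y'\ne z}}g_yg_{y'}+2\sum_y g_y^2 .
\end{equation}
We bound each of the two sums after adding over all $v$ and $z$.

\medskip\noindent\textbf{Different witnesses.}
We have $g_yg_{y'}\le|W_y||W_{y'}|$. Any $w\in W_y$ and $w'\in W_{y'}$ give a closed walk $(v,y,w,z,w',y')$ in $H$. The vertices $y,z,y'$ are distinct and lie on one side of $H$. The vertices $v,w,w'$ lie on the other side. They are also distinct, because $w$ and $w'$ are linked to $v$ with different witnesses. So the walk traverses a hexagon, and the first sum totals at most $12t$.

\medskip\noindent\textbf{Equal witnesses.}
Every vertex of $W_y$ is adjacent in $H$ to both $y$ and $z$, so Cauchy--Schwarz gives $g_y^2\le(A^2)_{yz}\sum_{w\in W_y}M_{vw}^2$. For a fixed linked pair $(v,w)$ with witness $y$, the vertex $z$ ranges over the $H$-neighbors of $w$, and $\sum_z(A^2)_{yz}A_{zw}=(A^3)_{yw}$. By Lemma~\ref{lem:chord} and $M_{vw}\le 1$, the second sum totals at most
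\[ \sum_{(v,w)\text{ linked}}M_{vw}^2\,(A^3)_{y_{vw}w}
\le\sum_{(v,w)\text{ linked}}\Big(5M_{vw}^2\max(d(v),d(w))+\frac{h(y_{vw},w)}{d(y_{vw})}\Big)\le 5R+6t. \]
In the last step, an ordered pair $(y,w)$ arises from at most $d(y)$ vertices $v$, and a hexagon has six ordered pairs of opposite vertices.

\medskip
Now~\eqref{eq:frob} and~\eqref{eq:split} give $(R/2m)^3\le10R+36t$. Either $R\le t$, or $R^2\le368m^3$. In both cases $Q\le2R\le40m^{1.5}+2t$, and Lemma~\ref{lem:alg} completes the proof.
\end{proof}

\appendix
\section{A Counterexample to the Supersaturation Conjecture}\label{app:conj}

Nothing above depends on this appendix. For hexagons, the conjecture of Jin and Zhou, as recorded in~\cite{VW25}, says that a bipartite graph with parts of sizes $a,b$ and with
\begin{equation}\label{eq:hyp}
m\ge300\big(a+b+(ab)^{2/3}\big)
\end{equation}
has $t=\Omega(m^6/(ab)^3)$.

\begin{proposition}
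There is an infinite family of bipartite graphs that satisfy~\eqref{eq:hyp} and have $t=o(m^6/(ab)^3)$.
\end{proposition}

\begin{proof}
For every prime power $q$ there is a generalized quadrangle of order $(q,q^2)$; see~\cite[Chapters 1 and 3]{PT09}. It has $(q+1)(q^3+1)$ points and $(q^2+1)(q^3+1)$ lines, each line contains $q+1$ points, and its incidence graph has no $C_4$ or $C_6$. In that graph, replace each line by $K=10^8$ copies with the same neighbors. As $q\to\infty$ we have $a\sim q^4$, $b\sim Kq^5$ and $m\sim Kq^6$. Since $K^{1/3}>300$, condition~\eqref{eq:hyp} holds for large $q$. Moreover $m^6/(ab)^3\sim K^3q^9$.

A hexagon uses three distinct points and copies of three lines. These lines cannot all be different, since the quadrangle has no $C_6$. So two of them coincide, and that line contains all three points. The third line shares two points with it, and is therefore the same line. Hence $t\le(q^2+1)(q^3+1)(q+1)^3K^3=O(q^8)$.
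\end{proof}

\end{document}
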